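\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqm}{\F_{q^m}}
\newcommand{\UV}{\left(U\mid U+V\right)}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\prob}{\mathsf{prob}}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}

\begin{document}

\title{A Short Proof that Iterated $(U|U+V)$ Codes Attain Capacity under Koetter-Vardy Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'arquez-Corbella and Tillich showed that iterated $\UV$ codes, with constituents decoded by the Koetter-Vardy algorithm, attain the capacity of every cyclic-symmetric channel over a prime field. The error probability is exponentially small for algebraic geometry constituents and almost exponentially small for Reed-Solomon constituents. We give a short proof of both statements which assumes neither the polarization theorem nor any performance estimate for the Koetter-Vardy decoder. Polarization is obtained together with its rate from a maximum principle, with no martingale and no preliminary stage of slow polarization. The decoder is analyzed by writing down one polynomial that satisfies its interpolation constraints. The proof works for every list size, including $1$, and slightly improves the exponent in the Reed-Solomon case.
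\end{abstract}

\section{Introduction}

\paragraph{Attaining capacity with long constituent codes.}
A polar code \cite{A09} is an iterated $\UV$ code whose constituents have length one. Longer constituents can make the error probability much smaller. Bakshi, Jaggi and Effros \cite{BJE10} concatenated polar codes with Reed-Solomon codes. Mahdavifar, El-Khamy, Lee and Kang \cite{MELK14} interleaved the outer codes and reached an error probability $2^{-N^{1-\epsilon}}$ in length $N$. M\'arquez-Corbella and Tillich \cite{MT17} then used the soft decoder of Koetter and Vardy \cite{KV03} on the constituents. At any rate below capacity they obtained an error probability $e^{-\Omega(N)}$ with algebraic geometry (AG) codes, and the same up to logarithmic factors in the exponent with Reed-Solomon codes. These are the two theorems of \cite[Section 6]{MT17}, which we prove as Theorems \ref{th:RS} and \ref{th:AG}.

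Their proof rests on two substantial results. The first is the polarization theorem for prime alphabets, with its rate \cite{AT09,STA09}. The second is a quantitative analysis of the Koetter-Vardy decoder with bounded list size, taken from \cite{KV03} and extended to curves in an appendix. These are connected through a ``Koetter-Vardy capacity'' of the channel, concentration inequalities and R\'enyi entropies. We replace each of the two results by a short direct argument, and the connection then needs only Markov's inequality.

\paragraph{Polarization from a maximum principle.}
The proofs of fast polarization that we know have two stages. One first shows that the channels polarize, by martingale convergence \cite{A09,STA09} or by a quantitative potential argument \cite{AT16,GX15,GV15}. One then accelerates the convergence \cite{AT09,HU10}, for which Tal \cite{T17} gave a simplified argument. We skip the first stage. Capacity minus the limiting fraction of very good channels is a subharmonic function of the channel. By looking at a channel where it is almost maximal, we see that it cannot be positive.

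Several ingredients here are borrowed. The Bhattacharyya recursions, and the idea of improving a channel by a run of squarings, come from \c{S}a\c{s}o\u{g}lu, Telatar and Ar{\i}kan \cite{STA09}. Step 1 in the proof of Theorem \ref{th:pol} is a weak form of a lemma of Hassani and Urbanke \cite{HU10}; a first moment replaces their decomposition into runs and their exponential moment. Examining a near-maximizer is a classical way of showing that bounded harmonic functions on $\mathbb{Z}^d$ are constant. To our knowledge it has not been applied to polarization.

\paragraph{Koetter-Vardy decoding from an error locator.}
The decoder computes an interpolation polynomial of least weighted degree. This degree is usually bounded by comparing the numbers of unknowns and constraints, and estimates with explicit error terms are then needed to relate the multiplicities to the channel. On an almost noiseless channel one can instead exhibit a solution $h\cdot(Y-f)$, where $f$ is the transmitted function. This is the error locator of Welch and Berlekamp \cite{WB86}, with multiplicities added. The resulting criterion is deterministic, does not involve the field size, and covers Reed-Solomon and AG codes at once. We finish with a union bound over sets of bad positions, as in \cite{MELK14}.

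Apart from textbook facts, the only result that we quote is the existence of curves with many points. It is used only to provide the AG codes of Theorem \ref{th:AG}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item $q$ is a prime. Channels are discrete and memoryless, with input alphabet $\Fq$. Entropies, capacities and rates are measured in base $q$.
\item For a channel $W$, we write $X$ for a uniform input and $p(\alpha,y)=W(y|\alpha)/q$. The {\em a posteriori} probability (APP) vector of $X$ given the output is denoted by $\pi$. The symmetric capacity is $I(W)=\esp[1-H(\pi)]\in[0,1]$.
\item A construction of depth $\ell$ has $n=2^\ell$ constituents, each of length $\nu$ over $\Fqm$. Its length over $\Fq$ is $N=nm\nu$.
\end{itemize}

\section{The code construction and polarization}

\noindent{\bf Iterated $\UV$ codes.}
For linear codes $U,V$ of equal length, $\UV$ consists of the words $(\mathbf u\mid\mathbf u+\mathbf v)$ with $\mathbf u\in U$ and $\mathbf v\in V$. Its rate is the average of the two rates.

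\begin{definition}
Take {\em constituent codes} $U_x$, $x\in\{0,1\}^\ell$, of equal length over $\Fq$. For shorter strings $x$ put $U_x\eqdef(U_{x0}\mid U_{x0}+U_{x1})$. The code indexed by the empty string is the {\em iterated $\UV$ code of depth $\ell$}.
\end{definition}

As in \cite{MT17}, a code of length $\nu$ over $\Fqm$ is viewed as a code of length $m\nu$ over $\Fq$ by fixing a basis, and a constituent may be the zero code.

\medskip
\noindent{\bf Recursive soft decoding.}
The decoder starts from the APP vectors of the transmitted symbols. Suppose that it holds vectors $\pi',\pi''$ for two paired symbols $u$ and $u+v$. It first decodes $V$ using the vectors $\pi^1$, and then, knowing $v$, it decodes $U$ using the vectors $\pi^0$, where
\begin{equation}\label{eq:rules}
\pi^1(\alpha)=\sum_{\gamma\in\Fq}\pi'(\gamma)\pi''(\gamma+\alpha),
\qquad
\pi^0(\alpha)\propto\pi'(\alpha)\pi''(\alpha+v).
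\end{equation}
This is repeated down to the constituents. There the vector of a symbol of $\Fqm$ is the product of the vectors of its $m$ coordinates, and the decoder of Section \ref{sec:KV} is applied.

If $u,v$ are independent and uniform, and $u,u+v$ are sent over two copies of $W$ with outputs $y',y''$, then \eqref{eq:rules} is Bayes' rule for the channels
\[
W^1:v\mapsto(y',y''),\qquad W^0:u\mapsto(y',y'',v).
\]
We put $W^{x_1\dots x_\ell}\eqdef(W^{x_1\dots x_{\ell-1}})^{x_\ell}$.

\medskip
\noindent{\bf Symmetry.}
For a {\em cyclic-symmetric} channel \cite{BB06,MT17} one has $\prob(\pi=\mathbf w\mid X=i)=w_i\,\Phi(\mathbf w)$, where $\Phi$ is invariant under cyclic shifts of $\mathbf w$. We use only the following consequence. {\em Center} a vector by shifting the true symbol to position $0$, so that $\pi$ becomes $\rho(\alpha)=\pi(X+\alpha)$. Then $\prob(\rho=\mathbf w\mid X=i)=w_0\,\Phi(\mathbf w)$ does not depend on $i$. In particular every row of $W$ has the same divergence $\esp\log_q(q\rho(0))$ from the law of the output. The uniform input is therefore optimal \cite[Section 4.5]{G68}, and the capacity is $C=I(W)$.

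\begin{lemma}\label{lem:law}
Send any codeword over a cyclic-symmetric channel $W$, and give the decoder the true values of the constituents that precede $U_x$. The probabilities that it assigns to the true $\Fq$-symbols of $U_x$ are then independent, and each is distributed as $\pi(X)$ for the channel $W^x$.
\end{lemma}

\begin{proof}
We show by induction on the length of $x$ that the centered vectors at node $x$ are independent copies of the vector $\rho$ of $W^x$. At the root this is the symmetry property. After centering, \eqref{eq:rules} reads
\[
\rho^1(\alpha)=\sum_\gamma\rho'(\gamma)\rho''(\gamma+\alpha),\qquad
\rho^0(\alpha)\propto\rho'(\alpha)\rho''(\alpha).
\]
These rules do not involve the symbols sent, and they are applied to disjoint pairs of vectors. They therefore produce independent vectors with the same laws as for uniform $u,v$, that is, the laws belonging to $W^{x1}$ and $W^{x0}$.
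\end{proof}

\noindent{\bf Polarization.}
We measure the quality of a channel by $a(W)\in[0,\infty]$, where
\[
Z_d(W)\eqdef\sum_{\alpha,y}\sqrt{p(\alpha,y)\,p(\alpha+d,y)}\le 1,
\qquad
a(W)\eqdef-\log_q\max_{d\ne0}Z_d(W).
\]
The next lemma collects elementary facts, all essentially in \cite{STA09}.

\begin{lemma}\label{lem:basic}
For every channel $W$:
\begin{enumerate}
\item[(i)] $I(W^0)+I(W^1)=2I(W)$;
\item[(ii)] $a(W^0)=2a(W)$ and $a(W^1)\ge a(W)-1$;
\item[(iii)] $\esp[1-\pi(X)]\le q^{1-a(W)}$.
\end{enumerate}
Moreover, for every $\delta\in(0,1]$:
\begin{enumerate}
\item[(iv)] $a(W)$ is bounded away from $0$ on the channels with $I(W)\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is the chain rule for the mutual information between $(u,v)$ and $(y',y'')$.

(ii) The joint law of $(u,v,y',y'')$ is $p(u,y')p(u+v,y'')$. The sum defining $Z_d(W^0)$ thus factors as $Z_d(W)^2$. By subadditivity of the square root,
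\begin{align*}
Z_d(W^1)&\le\sum_{e,u,v,y',y''}\sqrt{p(u,y')\,p(u+e,y')}\,\sqrt{p(u+v,y'')\,p(u+v+e+d,y'')}\\
&=\sum_{e\in\Fq} Z_e(W)Z_{e+d}(W).
\end{align*}
If $d\ne0$, one of $e$ and $e+d$ is nonzero, so each of the $q$ terms is at most $q^{-a(W)}$.

(iii) Let $p(y)=\sum_\alpha p(\alpha,y)$. Since $\sqrt{p(\alpha,y)p(\alpha+d,y)}\le p(y)$,
\[
\esp[1-\pi(X)]=\sum_{d\neq0}\sum_{\alpha,y}\frac{p(\alpha,y)\,p(\alpha+d,y)}{p(y)}\le\sum_{d\ne0}Z_d(W).
\]

(iv) We have $Z_d(W)=\esp\sum_\alpha\sqrt{\pi(\alpha)\pi(\alpha+d)}$. By Cauchy-Schwarz the inner sum is at most $1$, with equality only when $\pi$ is invariant under the shift by $d$. For $d\ne0$ this forces $\pi$ to be uniform, as $q$ is prime. By compactness there is $\kappa=\kappa(q,\delta)>0$ such that the inner sum is at most $1-\kappa$ whenever $d\neq 0$ and $1-H(\pi)\ge\delta/2$. If $I(W)\ge\delta$, the last event has probability at least $\delta/2$. Hence $Z_d(W)\le1-\kappa\delta/2$.
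\end{proof}

We now prove the half of the polarization theorem \cite{AT09,STA09} that coding requires.

\begin{theorem}\label{th:pol}
Let $x$ be uniform in $\{0,1\}^\ell$. For every channel $W$,
\[
G(W)\eqdef\inf_{0<\beta<1/2}\ \liminf_{\ell\to\infty}\ \prob\left(a(W^x)\ge2^{\beta\ell}\right)\ \ge\ I(W).
\]
\end{theorem}

\begin{proof}
{\bf Step 1: $G(W)\ge1-4/a(W)$ if $a(W)>0$.}
This is clear from Lemma \ref{lem:basic}(ii) if $a(W)=\infty$. Otherwise let $z_j$ be the number of zeros among $x_1,\dots,x_j$. By Lemma \ref{lem:basic}(ii), the quantity $2^{-z_j}a(W^{x_1\dots x_j})$ is unchanged at step $j$ if $x_j=0$, and drops by at most $2^{-z_{j-1}}$ if $x_j=1$. Therefore
\[
a(W^x)\ge2^{z_\ell}\bigl(a(W)-T\bigr),\quad\text{where}\quad
T=\sum_{j=1}^\ell x_j2^{-z_{j-1}},\quad
\esp\, T=\sum_{j=1}^\ell\frac12\Bigl(\frac34\Bigr)^{j-1}\le2 .
\]
By Markov's inequality, $a(W^x)\ge2^{z_\ell}a(W)/2$ with probability at least $1-4/a(W)$. The claim follows because $z_\ell/\ell\to1/2$ in probability.

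\smallskip
{\bf Step 2: $G(W^0)+G(W^1)\le2G(W)$.}
Given $\beta<1/2$, choose $\beta'\in(\beta,1/2)$. For large $\ell$ we have $\beta'(\ell-1)\ge\beta\ell$. Condition on $x_1$, and apply the definition of $G(W^{x_1})$ with $\beta'$ to the remaining $\ell-1$ bits.

\smallskip
{\bf Step 3: the maximum principle.}
Let $D\le1$ be the supremum of $I-G$ over all channels, and suppose that $D>0$. The slack $\sigma\eqdef D-I+G$ is nonnegative and has infimum $0$. Step 2 and Lemma \ref{lem:basic}(i) give $\sigma(W^0)+\sigma(W^1)\le2\sigma(W)$, so
\begin{equation}\label{eq:slack}
\sigma(W^0)\le2\sigma(W)\quad\text{for every }W.
\end{equation}
By Lemma \ref{lem:basic}(iv) there is an integer $k\ge1$ such that $I(W)\ge D/2$ implies $2^ka(W)\ge8/D$. Now choose $W$ with $\sigma(W)<2^{-k}D/2$, and let $W'=W^{0\dots0}$ with $k$ zeros. By \eqref{eq:slack}, $\sigma(W')<D/2$.

On the other hand $I(W)\ge D-\sigma(W)\ge D/2$, so $a(W')=2^ka(W)\ge8/D$. Step 1 gives $G(W')\ge1-D/2$. Since $I(W')\le1$, we get $\sigma(W')\ge D/2$, a contradiction.
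\end{proof}

\section{Koetter-Vardy decoding of Reed-Solomon and AG codes}\label{sec:KV}

\noindent{\bf The codes.}
Take a smooth, projective, absolutely irreducible curve of genus $g$ over $\Fqm$, with distinct rational points $Q,P_1,\dots,P_\nu$. Let $\Kc=\bigcup_i\Lc(iQ)$ be the ring of functions with no pole outside $Q$, and let $\deg h$ be the pole order of $h\in\Kc$ at $Q$. We use two standard facts \cite[Chapter 1]{S93}:
\begin{itemize}
\item a nonzero $h\in\Kc$ has at most $\deg h$ zeros, counted with multiplicity;
\item $\dim\Lc(E)\ge\deg E+1-g$ for every divisor $E$ (Riemann's inequality).
\end{itemize}
For $\mu<\nu$, the AG code $\{(f(P_1),\dots,f(P_\nu)):f\in\Lc(\mu Q)\}$ thus has dimension at least $\mu+1-g$, and two distinct codewords agree in at most $\mu$ positions. The projective line, with $g=0$ and $Q=\infty$, gives the Reed-Solomon codes. Throughout this section,
\begin{equation}\label{eq:standing}
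\nu\ge40,\qquad 3\nu/4\le\mu<\nu,\qquad g\le\nu/8 .
\end{equation}

\noindent{\bf The decoder.}
A polynomial $A=\sum_iA_iY^i\in\Kc[Y]$ has {\em weighted degree} $\max_i(\deg A_i+i\mu)$. It has {\em multiplicity at least $s$} at $(P_j,\alpha)$ if, when it is written as $\sum_ib_i(Y-\alpha)^i$, each $b_i$ vanishes to order at least $s-i$ at $P_j$. This amounts to $s(s+1)/2$ linear conditions. Accordingly, the {\em cost} of a matrix $M=(M_j(\alpha))$ of nonnegative integers is
\[
\Gamma(M)\eqdef\frac12\sum_{j,\alpha}M_j(\alpha)\bigl(M_j(\alpha)+1\bigr).
\]
The decoder \cite{KV03,MT17} receives a list size $L\ge1$ and a reliability matrix, whose columns $\pi_1,\dots,\pi_\nu$ are probability vectors on $\Fqm$. Ties are broken arbitrarily.
\begin{enumerate}
\item {\em Multiplicities} (Algorithm A of \cite{KV03}). Start from $M=0$, and repeatedly add $1$ to an entry for which $\pi_j(\alpha)/(M_j(\alpha)+1)$ is largest. Stop at any moment when
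\begin{equation}\label{eq:stop}
\nu\le\Gamma(M)<\tfrac12\mu(L+1)^2-g(L+1).
\end{equation}
\item {\em Interpolation.} Find a nonzero $A\in\Kc[Y]$ of least weighted degree that has multiplicity at least $M_j(\alpha)$ at every $(P_j,\alpha)$.
\item {\em Factorization.} List the codewords of the functions $f\in\Lc(\mu Q)$ with $A(f)=0$.
\item {\em Selection.} Return a listed codeword nearest to the hard decision, which is the word formed by a most likely symbol of each column. Fail if the list is empty.
\end{enumerate}

We check that \eqref{eq:stop} does describe decoding with list size limited to $L$.
\begin{itemize}
\item {\em It can be met.} One step raises the cost by at most $\sqrt{2\Gamma(M)}+1$. The first cost to reach $\nu$ is thus below $5\nu/4$, while the right side of \eqref{eq:stop} is at least $2\mu-2g\ge5\nu/4$.
\item {\em The list has at most $L$ members.} The polynomials of weighted degree less than $(L+1)\mu$ form a space of dimension at least $\sum_{i=0}^L((L+1-i)\mu-g)>\Gamma(M)$. So $A$ exists and has degree at most $L$ in $Y$.
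\item {\em It includes the rule of \cite{KV03,MT17} for $L\ge2$.} That rule stops when $2\Gamma(M)=\mu\Lambda^2-2g\Lambda-2g$ for some $\Lambda\in[L,L+1)$. This implies \eqref{eq:stop}, since the expression increases with $\Lambda$ and $4\mu-6g\ge2\nu$.
\end{itemize}

\noindent{\bf A criterion for success.}
Fix a codeword $\mathbf c=(f(P_j))_j$. Call position $j$ {\em sure} if $\pi_j(c_j)>\frac{L+1}{L+2}$, and {\em doubtful} otherwise.

\begin{proposition}\label{pr:KV}
If the number $t$ of doubtful positions satisfies $\mu+g+(L+2)t<\nu$, the decoder returns $\mathbf c$.
\end{proposition}

\begin{proof}
Put $r=L+1$.

{\em The multiplicities.}
Run without stopping, Algorithm A takes the quotients $\pi_j(\alpha)/i$, $i\ge1$, in nonincreasing order (compare \cite[Lemma 16]{KV03}). For each integer $s\ge1$ it therefore passes through the matrix
\[
M^{(s)}_j(\alpha)=\#\{i\ge1:\ i<(s+1)\pi_j(\alpha)\}.
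\]
Each column of $M^{(s)}$ has sum at most $s$. If $s\le r$ and $j$ is sure, column $j$ has the entry $s$ at $c_j$, and hence zeros elsewhere. Together with \eqref{eq:stop} and $\mu\le\nu-t$, this gives
\[
\Gamma(M^{(1)})\le\nu\le\Gamma(M)<\tfrac12(\nu-t)\,r(r+1)\le\Gamma(M^{(r)}).
\]
The cost increases strictly along the run, so $M^{(1)}\le M\le M^{(r)}$ entrywise. Thus all entries of $M$ are at most $r$, and each sure column has exactly one nonzero entry, at $c_j$.

{\em An interpolation polynomial.}
Let $S=\sum_{j\text{ sure}}M_j(c_j)$. Put $e_j=M_j(c_j)-1$ for sure $j$ and $e_j=r$ for doubtful $j$. By Riemann's inequality, some nonzero $h\in\Kc$ with $\deg h\le g+\sum_je_j$ vanishes to order at least $e_j$ at every $P_j$. The polynomial $h\cdot(Y-f)$ satisfies all the interpolation constraints. At a doubtful position $h$ alone provides multiplicity $r$. At a sure position the factor $Y-f$ provides the one missing unit at $(P_j,c_j)$. Its weighted degree is at most
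\[
\mu+g+\sum_je_j=\mu+g+S-(\nu-t)+rt<S.
\]

{\em Conclusion.}
By minimality $A$ also has weighted degree less than $S$. So $A(f)\in\Kc$ has pole order less than $S$. It vanishes to order at least $M_j(c_j)$ at each $P_j$, so it has at least $S$ zeros. Hence $A(f)=0$, and $\mathbf c$ is listed. Finally, $\mathbf c$ agrees with the hard decision in at least $\nu-t$ positions, whereas any other codeword does so in at most $\mu+t<\nu-t$ positions.
\end{proof}

\section{Attaining capacity}

Let $W$ be a cyclic-symmetric channel over the prime field $\Fq$, with capacity $C$. Fix $\epsilon\in(0,1/2)$ and an integer $L\ge1$. We denote by $P_e$ the largest error probability, over all codewords, of the recursive decoder when it uses Koetter-Vardy decoding with list size limited to $L$. Constants may depend on $W$, $\epsilon$, $L$ and $\beta$.

\begin{theorem}\label{th:RS}
For every $\beta\in(0,1/2)$ there are $K>0$ and iterated $\UV$ codes of arbitrarily large length $N$ and rate at least $C-\epsilon$, with $n=O((\log\log N)^{1/\beta})$ Reed-Solomon constituents, such that
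\[
P_e\le n\exp\left(-\frac{KN}{n^{1-\beta}\log N}\right)\le n\exp\left(-\frac{KN}{n\log N}\right).
\]
\end{theorem}

\begin{theorem}\label{th:AG}
There are $K>0$ and iterated $\UV$ codes of arbitrarily large length $N$ and rate at least $C-\epsilon$, with AG constituents, such that $P_e\le e^{-KN}$.
\end{theorem}

\noindent{\em Remarks.}
\begin{itemize}
\item The theorems of \cite{MT17} ask for a list size $O(1/\epsilon)$. They follow by taking $L=\lceil1/\epsilon\rceil$, or indeed $L=1$.
\item The second bound in Theorem \ref{th:RS} is the one stated in \cite{MT17}. As $\beta\to1/2$, the first bound lowers the power of $\log\log N$ lost in the exponent from $2+o(1)$ to $1+o(1)$.
\end{itemize}

\noindent{\bf Overview of the proof.}
We put one high-rate code on all the good channels of Theorem \ref{th:pol}. On these channels doubtful positions are independent and rare, so Proposition \ref{pr:KV} applies except with exponentially small probability. The two theorems are two choices of parameters in the resulting bound.

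\medskip
\noindent{\bf A common bound.}
Fix $\beta\in(0,1/2)$ and put $\tau\eqdef\epsilon/(8(L+2))$. Call $x\in\{0,1\}^\ell$ {\em good} if $a(W^x)\ge n^\beta$, where $n=2^\ell$. By Theorem \ref{th:pol} there is $n_0$ such that, for every power of two $n\ge n_0$, at least $(C-\epsilon/2)n$ strings are good and $\tau n^\beta\ge4$.

\begin{proposition}\label{pr:main}
Let $n=2^\ell$ and $m\ge1$ satisfy
\begin{equation}\label{eq:depth}
n\ge n_0,\qquad q^{n^\beta/2}\ge(L+2)mq .
\end{equation}
Take a curve over $\Fqm$ with $\nu+1$ rational points, where $\nu\ge40$, and with genus $g\le\epsilon\nu/8$. Let $U_x$ be its AG code with $\mu=\lfloor(1-\epsilon/4)\nu\rfloor$ when $x$ is good, and the zero code otherwise. Then the iterated code has rate at least $C-\epsilon$, and
\[
P_e\le n\,q^{-\tau n^\beta\nu/4}.
\]
\end{proposition}

\begin{proof}
Conditions \eqref{eq:standing} hold. We have $\mu+1-g\ge(1-\epsilon/2)\nu$, so the rate is at least $(C-\epsilon/2)(1-\epsilon/2)\ge C-\epsilon$.

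If the decoder errs, consider the first constituent that it gets wrong. This constituent is good, and it was decoded from correct values of its predecessors. It is thus enough to bound the failure probability for each good $x$ in the setting of Lemma \ref{lem:law}, and to multiply by $n$.

In that setting the numbers $\pi_j(c_j)$ are independent, and each is a product of $m$ copies of the variable $\pi(X)$ of $W^x$. We have $1-\prod_i\theta_i\le\sum_i(1-\theta_i)$ for $\theta_i\in[0,1]$, so Lemma \ref{lem:basic}(iii) gives $\esp[1-\pi_j(c_j)]\le mq^{1-n^\beta}$. By Markov's inequality and \eqref{eq:depth}, each position is doubtful with probability at most
\[
(L+2)\,m\,q^{1-n^\beta}\le q^{-n^\beta/2}.
\]
If there are $t<\tau\nu$ doubtful positions, then $\mu+g+(L+2)t<(1-\frac\epsilon4+\frac\epsilon8+\frac\epsilon8)\nu=\nu$, and decoding succeeds by Proposition \ref{pr:KV}. A union bound over the sets of $\lceil\tau\nu\rceil$ positions gives
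\[
\prob(t\ge\tau\nu)\le2^\nu q^{-\tau n^\beta\nu/2}\le q^{-\tau n^\beta\nu/4},
\]
where the last step uses $2\le q\le q^{\tau n^\beta/4}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:RS}.}
Take the projective line over $\Fqm$, so that $g=0$ and $\nu=q^m$, and let $m\to\infty$. Let $n$ be the least power of two satisfying \eqref{eq:depth}. Since $N=nm\nu\ge q^m$, we have $m\le\log_qN$. Therefore
\[
n=O\bigl((\log m)^{1/\beta}\bigr)=O\bigl((\log\log N)^{1/\beta}\bigr),
\qquad
\nu\ge\frac{N}{n\log_qN}.
\]
Proposition \ref{pr:main} gives the theorem with $K=\tau(\log q)^2/4$, the logarithms being natural. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:AG}.}
We use the theorem of Ihara and of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{I81,TVZ82}: {\em for even $m$ there is a sequence of curves over $\Fqm$ whose numbers of rational points $\nu+1$ tend to infinity, and whose genera satisfy $\limsup g/\nu\le1/(q^{m/2}-1)$.}

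Take $\beta=1/4$. Fix an even $m$ with $q^{m/2}-1>8/\epsilon$, and then fix a power of two $n$ satisfying \eqref{eq:depth}. Proposition \ref{pr:main} applies to all but finitely many of these curves. For large $\nu$ it gives
\[
P_e\le nq^{-\nu}\le e^{-\nu/2}=e^{-N/(2nm)},
\]
which is the theorem with $K=1/(2nm)$. \qed

\section{Conclusion}

\noindent{\bf What the theorems require.}
The polarization argument uses only three properties: capacity is conserved, the quality $a$ doubles on one branch and drops by at most $1$ on the other, and $a$ stays away from $0$ when the capacity does. The last of these is the only place where $q$ has to be prime. The decoding argument needs only that the greedy multiplicities single out the transmitted symbol at the sure positions.

\medskip
\noindent{\bf What the method does not give.}
The maximum principle provides no estimate of $n_0$. As in \cite{MT17}, the dependence of the exponent in Theorem \ref{th:AG} on the gap to capacity is therefore not determined. Proposition \ref{pr:KV} is also tailored to almost noiseless channels. The performance of constructions of small depth still calls for the finer analysis of \cite{MT17}.

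\end{document}
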